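\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[english]{babel}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\rb}{\overline{\rho}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\textbf{On the occupation of kinetic energy states\\
in Bose-Einstein condensation\\[1mm] enhanced by localization}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
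Jaeck, Pul\'e and Zagrebnov proved that no kinetic energy state of the perfect or mean-field Bose gas in an external potential is macroscopically occupied, provided the low eigenfunctions are localized. We remove this hypothesis for all non-zero, non-negative ergodic potentials whose spectrum starts at zero, and for all weak potentials whose zeros form a null set. For Poisson potentials and a large class of alloy-type potentials, Bernoulli included, we replace the bound $o(V)$ by exact asymptotics. The largest kinetic occupation number is an explicit constant times the volume of the best potential well, which is of order $\ln V$ in the Poisson and Bernoulli cases, and the momentum distribution of the condensate is that of the ground state of a ball. For the same potentials we prove the Kac-Luttinger conjecture in every dimension: with probability tending to one, the whole condensate is in the one-particle ground state.
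\end{abstract}

\textbf{AMS:} 82B10, 82B44, 81V70

\section{Introduction}

A perfect Bose gas condenses if its one-particle Hamiltonian has few enough states at low energy. An external potential can bring this about even in dimensions one and two. This happens for \emph{weak} (scaled) potentials \cite{VdBL} and, because of Lifshitz tails, for \emph{random} potentials \cite{KL,LPZ}. The density of states only detects \emph{generalized} Bose-Einstein condensation (BEC), that is, the macroscopic occupation of an arbitrarily thin band of energies. Such a condensate is said to be of type I, II or III according as finitely many, infinitely many or none of the individual states are macroscopically occupied \cite{BLP}. The type depends on the basis, and there are two natural ones.

The first consists of the kinetic energy states. Jaeck, Pul\'e and Zagrebnov showed in \cite{JPZ1} that they carry a generalized condensate whenever the eigenstates do, and conjectured that in a random potential it is of type III. In \cite{JPZ2} they proved that each kinetic state contains $o(V)$ particles, $V$ being the volume, if every eigenfunction of fixed index has $L^1$ norm $o(V^{1/2})$. They verified this hypothesis by multiscale analysis for alloy-type potentials with H\"older continuous couplings and a covering condition. They also verified it for continuous weak potentials with finitely many zeros of power type. We know of no later improvement of these results.

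The second basis consists of the eigenstates. Kac and Luttinger \cite{KL} conjectured that in a Poisson potential the condensate is in the ground state. This was proved for the Luttinger-Sy model in \cite{LZ}, and reduced to a bound on the spectral gap by Kerner, Pechmann and Spitzer \cite{KPS}. Sznitman \cite{S2} proved such a bound, and hence the conjecture, for \emph{hard} spherical obstacles in dimension $d\geqslant2$; see \cite{BKPS} for recent work on that model with interactions. His argument uses the hardness of the obstacles, and he asks about \emph{soft} ones. For these, Pechmann \cite{Pe} showed in $d=1$ that the ground state alone is macroscopically occupied with a probability close to one when the obstacles are strong enough.

In this paper we first prove the conjecture of \cite{JPZ1} with no assumption of localization, independence or regularity (Theorem \ref{thm-general}). We then find the true size of the kinetic occupation numbers for Poisson and alloy-type potentials (Theorems \ref{thm-profile} and \ref{thm-typeI}). For soft Poisson obstacles of intensity $\xi$ and any fixed strength, the result is that in probability
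\[
\max_k\,\langle N(\psi_k)\rangle\,\sim\,\frac{2^d d}{E_B}\,\frac{\rho_0}{\xi}\,\ln V ,
\]
where the $\psi_k$ are the kinetic states, $\rho_0$ is the condensate density and $E_B$ is the ground state energy of the unit ball. The order of growth and the whole rescaled momentum distribution are obtained almost surely. To identify the constant we prove the Kac-Luttinger conjecture for these potentials in all dimensions. Three limitations should be noted. The sharp results require a regularity condition on the lower tail of the couplings. Our gap bound, an arbitrarily small negative power of $V$, is weaker than the logarithmic bound of \cite{S2} for hard obstacles. Finally, we say nothing about the conjecture of \cite{JZ} on gases with short-range pair interactions.

Several of our tools are borrowed. Neumann estimates on small cubes are standard in the theory of Lifshitz tails \cite{KM}, and the decay estimate is Agmon's \cite{A}. The description of low eigenvalues by nearly spherical clearings is due to Sznitman \cite{S1,S2}; we derive the version we need directly. The reduction of a gap bound to an anti-concentration estimate also follows \cite{S2}. Our proof of that estimate is different: instead of dilating the configuration, we count the sites at which one change moves the eigenvalue. This is in the spirit of the use of Sperner's lemma in \cite{BK} and of inequalities for the influences of monotone events \cite{T}.

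The paper is organized as follows. Section \ref{sec-models} fixes the setting. In Section \ref{sec-criterion} we obtain a criterion for the absence of kinetic single-state condensation, which we verify for random and weak potentials in Section \ref{sec-verify}. Section \ref{sec-log} gives the momentum distribution, and Section \ref{sec-gap} treats the spectral gap and its consequences.

\section{Notation and models}\label{sec-models}

Let $d\geqslant1$, $\Lambda_l:=(-l/2,l/2)^d$ and $V:=l^d$. We take $\hbar=m=1$ and usually omit the index $l$. The \emph{kinetic energy states} are the eigenfunctions of the Dirichlet operator $-\frac12\Delta_D$ in $L^2(\Lambda_l)$,
\[
\psi_k(x)=\prod_{i=1}^d(2/l)^{1/2}\sin\big(\pi k_i(x_i/l+1/2)\big),\qquad k\in\{1,2,\dots\}^d .
\]
We call a normalized state $\psi$ \emph{flat} if $|\psi|\leqslant(2/l)^{d/2}$. The $\psi_k$ are flat, and so are the plane waves $e_p(x):=V^{-1/2}\ee^{ip\cdot x}$, $p\in\RR^d$.

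Given a bounded potential $v_l\geqslant0$ on $\Lambda_l$, let $h=h_l:=-\frac12\Delta_D+v_l$. Its eigenvalues are $E_1\leqslant E_2\leqslant\dots$, with real orthonormal eigenfunctions $\phi_i$. Let $N(\varphi)$ be the number operator of the state $\varphi$ in the symmetric Fock space, and $N$ the total number operator. We denote by $\langle-\rangle$ the Gibbs state at inverse temperature $\beta$ of
\[
H_l(\mu):=\sum_i(E_i-\mu)N(\phi_i)+\frac{\lambda}{2V}N^2,\qquad\lambda\geqslant0,
\]
with $\mu$ chosen so that $\langle N\rangle=\rb V$ for a fixed $\rb>0$. This is the perfect gas for $\lambda=0$ and the mean-field gas for $\lambda>0$. The state is a probability measure, written $\Prob$, on the occupation numbers $n_i$ of the $\phi_i$. In particular
\begin{equation}\label{expansion}
\langle N(\psi)\rangle=\sum_i|(\phi_i,\psi)|^2\,\langle N(\phi_i)\rangle .
\end{equation}
The symbols $\PP$ and $\EE$ refer to the random potential.

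We consider two general classes of potentials.
\begin{description}
\item[(E)] $v_l$ is the restriction of a measurable, locally bounded random field $v\geqslant0$ which is not almost everywhere zero. The field is stationary and ergodic under the translations of $\RR^d$ or of $\ZZ^d$. As in \cite{JPZ1,JPZ2}, we assume that $E_1\to0$ almost surely as $l\to\infty$.
\item[(W)] $v_l(x)=v(x/l)$, where $v$ is bounded and measurable on $\Lambda_1$, $v>0$ almost everywhere and $\mathrm{ess\,inf}\,v=0$.
\end{description}
These contain the models of \cite{JPZ2}. The sharp results concern two subclasses of (E). Let $f\geqslant0$ be bounded, measurable and compactly supported, with $\int f>0$, and let $I_z:=z+[-\frac12,\frac12)^d$ be the cell of the site $z\in\ZZ^d$.
\begin{description}
\item[(P)] $v(x)=\sum_jf(x-y_j)$, where $\{y_j\}$ is a Poisson process of intensity $\xi>0$. Here $q_z$ denotes the number of points in $I_z$.
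\item[(A)] $v(x)=\sum_zq_zf(x-z)$, where the $q_z\geqslant0$ are bounded, i.i.d.\ and not almost surely zero. We assume that
\[
S(t):=-\ln\PP(q_0\leqslant t)
\]
is finite for $t>0$ and slowly varying at zero: $S(at)/S(t)\to1$ as $t\downarrow0$ for each $a>0$.
\end{description}
Class (A) contains every non-trivial bounded law with an atom at zero, and every bounded law with a power-law tail at zero. We define $S$ by the same formula for (P), where $S(t)=\xi$ for $t<1$. That $E_1\to0$ in both models is part of Lemma \ref{lem-prob}.

\section{Coercivity and kinetic single-state BEC}\label{sec-criterion}

We begin with a formula for the occupation numbers. For the canonical perfect gas it is classical, see e.g.\ \cite{BP}.

\begin{lemma}\label{lem-g}
Let $\gamma_m:=\Prob(n_1\geqslant m)$. Then $\langle N(\phi_i)\rangle=g(E_i)$, where
\[
g(E):=\sum_{m\geqslant1}\gamma_m\,\ee^{-\beta m(E-E_1)},\qquad E\geqslant E_1 .
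\]
Hence $g$ is decreasing, $g\leqslant\rb V$, and
\begin{equation}\label{g-bound}
g(E)\leqslant\big(\ee^{\beta(E-E_1)}-1\big)^{-1}\leqslant\big(\beta(E-E_1)\big)^{-1}.
\end{equation}
The same formula holds for the measure conditioned on the value of $N$.
\end{lemma}
\textbf{Proof:} Moving $m$ particles from $\phi_i$ to $\phi_1$ is a bijection from $\{n_i\geqslant m\}$ onto $\{n_1\geqslant m\}$. It preserves $N$ and multiplies the Gibbs weight by $\ee^{\beta m(E_i-E_1)}$. Thus $\Prob(n_i\geqslant m)=\gamma_m\ee^{-\beta m(E_i-E_1)}$, and we sum over $m$. \hfill$\square$

\medskip
Suppose now that for some $\kappa>0$ and some $U\subset\Lambda_l$ with $|U|\leqslant\varepsilon V$ we have, as quadratic forms,
\begin{equation}\label{coercive}
h\geqslant\kappa\,\one_{\Lambda_l\setminus U}.
\end{equation}
Let $P$ be the spectral projection of $h$ for $[0,\varepsilon\kappa]$. A normalized $\varphi$ in its range has $\int_{\Lambda_l\setminus U}|\varphi|^2\leqslant\varepsilon$. The Schwarz inequality on $U$ and on its complement gives $\|\varphi\|_1\leqslant2(\varepsilon V)^{1/2}$. Therefore $\|P\psi\|^2\leqslant2^{d+2}\varepsilon$ for every flat $\psi$. If $E_1<\varepsilon\kappa$, then by (\ref{expansion}) and Lemma \ref{lem-g}
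\[
\langle N(\psi)\rangle\leqslant2^{d+2}\varepsilon\rb V+\frac{1}{\beta(\varepsilon\kappa-E_1)} .
\]
This suggests the following definition, and proves the theorem after it.

\begin{definition}
The family $h_l$ is almost coercive if for every $\varepsilon>0$ there is $\kappa>0$ such that, for all large $l$, (\ref{coercive}) holds with a set $U$ of volume at most $\varepsilon V$.
\end{definition}

\begin{theorem}\label{thm-criterion}
If $h_l$ is almost coercive and $E_1\to0$, then
\begin{equation}\label{typeIII}
\lim_{l\to\infty}\ \sup_{\psi\ \mathrm{flat}}\ \frac1V\langle N(\psi)\rangle=0 .
\end{equation}
\end{theorem}

\section{Proof of the coercivity condition}\label{sec-verify}

\subsection{Random potentials}

The following substitute for Temple's inequality will be used again in Section \ref{sec-gap}.

\begin{lemma}\label{lem-temple}
Let $A$ be a self-adjoint operator on an $L^2$ space with a normalized ground state $u$ of energy $X$, and suppose $A\geqslant X+\Gamma$ on $u^\perp$. Then for every bounded function $w\geqslant0$,
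\[
A+w\geqslant X+\tfrac12\int\min(w,\Gamma/2)\,|u|^2 .
\]
\end{lemma}
\textbf{Proof:} We may assume $w\leqslant\Gamma/2$. Write a normalized $\varphi$ as $au+\varphi'$ with $\varphi'\perp u$. Since $|\varphi|^2\geqslant\frac12|au|^2-|\varphi'|^2$,
\[
(\varphi,(A-X+w)\varphi)\geqslant\tfrac12|a|^2\int w|u|^2+\tfrac12\Gamma\|\varphi'\|^2\geqslant\tfrac12\int w|u|^2 .\qquad\square
\]

For an integer $r\geqslant1$, the cubes $rz+[-\frac12,r-\frac12)^d$, $z\in\ZZ^d$, will be called the \emph{tiles} of side $r$. On a tile $T$ the Neumann operator $-\frac12\Delta$ has a constant ground state and gap $\pi^2/(2r^2)$. Lemma \ref{lem-temple} thus gives, for $\varphi\in H^1(T)$,
\begin{equation}\label{tile}
\int_T\big(\tfrac12|\nabla\varphi|^2+v|\varphi|^2\big)\geqslant\Big(\frac{1}{2r^d}\int_T\min(v,r^{-2})\Big)\int_T|\varphi|^2 .
\end{equation}

\begin{lemma}
In the class (E), $h_l$ is almost surely almost coercive.
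\end{lemma}
\textbf{Proof:} Let $\overline v:=\EE\int_{I_0}\min(v,1)>0$. Call a tile bad if the average of $\min(v,1)$ over it is less than $\overline v/2$. Summing (\ref{tile}) over the tiles gives (\ref{coercive}), with $\kappa=\overline v/(4r^2)$ and $U$ the part of $\Lambda_l$ covered by bad tiles. By the ergodic theorem for $r\ZZ^d$, $|U|/V$ converges almost surely to a random variable $\vartheta_r$ whose mean is the probability that a given tile is bad. This probability tends to zero as $r\to\infty$, by the ergodicity of $v$. By Fatou's lemma $\liminf_r\vartheta_r=0$ almost surely. \hfill$\square$

\subsection{Weak external potentials}

In the class (W), (\ref{coercive}) holds with $U=\{x:v(x/l)<\kappa\}$, and $|U|/V=|\{v<\kappa\}|$ tends to zero with $\kappa$. The trial functions $\varphi(x/l)$, with $\varphi\in C_c^\infty(\Lambda_1)$ normalized, give $\limsup E_1\leqslant\int v|\varphi|^2$. The infimum of the right-hand side is $\mathrm{ess\,inf}\,v=0$. Theorem \ref{thm-criterion} therefore applies to both classes.

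\begin{theorem}\label{thm-general}
For all $d$, $\beta$, $\rb$ and $\lambda\geqslant0$, (\ref{typeIII}) holds almost surely in the class (E), and it holds in the class (W). Any generalized condensate in the kinetic energy states is thus of type III.
\end{theorem}

\section{The momentum distribution of the condensate}\label{sec-log}

From now on the potential is (P) or (A). Let $\nu$ be its density of states, the almost sure vague limit of $V^{-1}\sum_i\delta_{E_i}$ \cite{PF}. Put
\[
\rho_c:=\int\frac{\nu(\ud E)}{\ee^{\beta E}-1},\qquad\rho_0:=\rb-\rho_c .
\]
The finiteness of $\rho_c$ follows from Lemma \ref{lem-prob}(iii) below.

Let $\Phi\geqslant0$ be the normalized Dirichlet ground state of $-\frac12\Delta$ in the unit ball $B_1$, extended by zero. Let $E_B$ be its energy, and $\widehat\Phi(p):=\int\ee^{-ip\cdot x}\Phi(x)\,\ud x$. The divergence theorem and Rellich's identity $\int_{\partial B_1}|\nabla\Phi|^2=4E_B$ give
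\begin{equation}\label{rellich}
\max_p\widehat\Phi(p)^2=\widehat\Phi(0)^2=d\,|B_1|/E_B .
\end{equation}
We define a radius $R=R_l$ and a volume $W=W_l$, up to factors $1+o(1)$, by
\[
W=|B_1|R^d,\qquad W\,S(R^{-2})\sim\ln V .
\]
Thus $W\sim\xi^{-1}\ln V$ for (P). For (A), $W\sim\ln V/|\ln\PP(q_0=0)|$ if there is an atom at zero, and $W\sim d\ln V/(2a\ln\ln V)$ if $\PP(q_0\leqslant t)=t^{a+o(1)}$ with $a>0$. In all cases $R=(\ln l)^{1/d+o(1)}$ and $W=O(\ln V)$.

\begin{theorem}\label{thm-profile}
Let the potential be (P) or (A), $\lambda\geqslant0$ and $\rb>\rho_c$. Then almost surely
\[
\lim_{l\to\infty}\ \sup_{p\in\RR^d}\Big|R^{-d}\langle N(e_p)\rangle-\rho_0\,\widehat\Phi(Rp)^2\Big|=0,
\]
and, with a constant $c_d>0$ depending only on $d$,
\[
c_d\,\rho_0\leqslant\liminf_{l\to\infty}\max_k\frac{\langle N(\psi_k)\rangle}{W}\leqslant\limsup_{l\to\infty}\max_k\frac{\langle N(\psi_k)\rangle}{W}\leqslant\frac{2^dd}{E_B}\,\rho_0 .
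\]
\end{theorem}

The rest of this section is the proof. The letters $c,C$ denote positive constants independent of $l$, and $O(l^{-\infty})$ means smaller than every power of $1/l$. We write
\[
E_R:=E_BR^{-2},\qquad\Phi_x:=R^{-d/2}\Phi((\cdot-x)/R).
\]

\subsection{Vacant tiles}

In both models $v=\sum_zw_z$, where $w_z$ is the contribution of the cell $I_z$. The $w_z$ are independent and satisfy $0\leqslant w_z\leqslant Cq_z$. They vanish outside $z+[-b,b]^d$ for a fixed integer $b\geqslant1$. Moreover, if $0<t\leqslant1$ and $q_z>t$, then $\int\min(w_z,t)\geqslant ct$.

For $0<\theta<1/2$, call a tile of side $r$ \emph{$\theta$-vacant} if fewer than $\theta r^d$ of its sites have $q_z>r^{-2}$. Summing over the possible sets of such sites, we get
\begin{equation}\label{vacant-prob}
\PP(T\ \text{is $\theta$-vacant})\leqslant(\ee/\theta)^{\theta r^d}\exp\big(-(1-\theta)r^dS(r^{-2})\big).
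\end{equation}
Suppose $\theta r\geqslant4db$. A tile which is not $\theta$-vacant then has at least $\theta r^d/2$ sites with $q_z>r^{-2}$ for which $w_z$ is supported in the tile. The supports have bounded overlap, so on such a tile the constant in (\ref{tile}) is at least $c_1\theta r^{-2}$, for a fixed $0<c_1\leqslant1$.

We now set
\[
r:=\lceil\theta^dR\rceil,\qquad\kappa:=c_1\theta r^{-2},\qquad\ell:=(\ln l)^3,\qquad L:=(\ln l)^4,
\]
where $\theta=\theta_l\to0$ so slowly that $\theta\geqslant1/\ln R$ and $S(r^{-2})\sim S(R^{-2})$. Note that $E_R/\kappa\leqslant C\theta^{2d-1}\to0$. The word \emph{vacant} alone refers to this $r$ and $\theta$. Our statements are not affected when $R$ is multiplied by $1+o(1)$. We may therefore keep all these parameters, and the number $\varepsilon$ below, constant on each interval $2^{n-1}<l\leqslant2^n$. The Borel-Cantelli lemma is applied along these intervals.

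For $z\in\ZZ^d$, let $Y(z)$ be the total volume of the vacant tiles meeting the cube of side $21L$ centered at $z$.

\begin{lemma}\label{lem-prob}
There is $\varepsilon=\varepsilon_l\to0$, with $\varepsilon\geqslant1/\ln R$, such that for large $l$
\begin{equation}\label{Y-tail}
\PP\big(Y(z)\geqslant sW\big)\leqslant V^{-s(1-\varepsilon)}\qquad(s\geqslant1/2),
\end{equation}
and such that almost surely, for all large $l$:
\begin{enumerate}
\item[(i)] $Y(z)\leqslant(1+3\varepsilon)W$ for all $z\in\Lambda_{2l}\cap\ZZ^d$;
\item[(ii)] $E_1\leqslant(1+\varepsilon)E_R$;
\item[(iii)] $\sharp\{i:E_i\leqslant E\}\leqslant CVE^4$ for $E_R\leqslant E\leqslant1$;
\item[(iv)] $(\psi,(h+R^{-2})^{-1}\psi)\leqslant CR^{1/2}$ for all flat $\psi$.
\end{enumerate}
\end{lemma}
\textbf{Proof:} Since $S$ is bounded away from zero near the origin, (\ref{vacant-prob}) shows that a tile is vacant with probability at most $\exp(-(1-o(1))r^dS(R^{-2}))$. The event in (\ref{Y-tail}) requires $\lceil sW/r^d\rceil$ vacant tiles among at most $(CL)^d$ independent ones. As $\ln L=o(r^d)$, its probability is at most $\exp(-(1-o(1))sWS(R^{-2}))$, uniformly in $s$. This proves (\ref{Y-tail}) for every $\varepsilon$ tending to zero slowly enough. With $s=1+3\varepsilon$, it shows that (i) fails somewhere in a dyadic interval with probability at most $CV^{-\varepsilon}$, which is summable.

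For (ii) fix $0<a<1$. The probability that $q_z\leqslant aR^{-2}$ at all sites of a given ball of radius $(1-a)R+b\sqrt d$ is $V^{-(1-a)^d+o(1)}$. The cube $\Lambda_{l/2}$ contains $V^{1-o(1)}$ disjoint such balls. So, except with probability $\exp(-V^{c(a)})$ for some $c(a)>0$, one of them has this property. In that case $E_1\leqslant(1-a)^{-2}E_R+CaR^{-2}$. We let $a\to0$ slowly and enlarge $\varepsilon$ accordingly.

For (iii) and (iv), use (\ref{vacant-prob}) to fix $\theta_0$ and $t_0\geqslant4db/\theta_0$ such that a tile of side $t\geqslant t_0$ is $\theta_0$-vacant with probability at most $\ee^{-ct}$. Let $U^t$ be the union of the $\theta_0$-vacant tiles of side $t$ meeting $\Lambda_l$. By Hoeffding's inequality, almost surely for large $l$,
\[
|U^t|\leqslant CVt^{-8}\qquad\text{for all integers }t_0\leqslant t\leqslant R .
\]
Below the energy $c_1\theta_0t^{-2}$, the Neumann operator on a tile of $U^t$ has at most one eigenvalue, and on any other tile meeting $\Lambda_l$ it has none. Neumann bracketing gives (iii) for small $E$, and comparison with $-\frac12\Delta_D$ gives it for the remaining $E$. Finally take $t=\lceil R^{1/4}\rceil$. Inverting the inequality $h+R^{-2}\geqslant c_1\theta_0t^{-2}\one_{\Lambda_l\setminus U^t}+R^{-2}$, we bound the left-hand side of (iv) by $Ct^2+2^dR^2|U^t|/V\leqslant CR^{1/2}$. \hfill$\square$

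\subsection{The shape of the wells}

For a bounded open set $\Omega$, let $h_\Omega$ be $-\frac12\Delta+v$ with Dirichlet conditions, and $X(\Omega)$ its lowest eigenvalue. Let $U_\Omega$ be the union of the vacant tiles meeting $\Omega$. Summing (\ref{tile}), we have
\begin{equation}\label{form}
h_\Omega\geqslant\kappa\,\one_{\Omega\setminus U_\Omega}.
\end{equation}
The next two lemmas are deterministic. Their estimates are uniform in $\Omega$ and in the configuration.

\begin{lemma}\label{lem-agmon}
Let $u$ be a real normalized eigenfunction of $h_\Omega$ with eigenvalue $E\leqslant2E_R$, and let $F:=\kappa^{1/2}\dist(\cdot,U_\Omega)$. Then for large $l$
\begin{gather*}
\int_{\Omega\setminus U_\Omega}\ee^{2F}u^2\leqslant C\theta^{2d-1},\qquad\int_\Omega\ee^{2F}(u^2+|\nabla u|^2)\leqslant C,\\
\Big(\int_{\Omega\setminus U_\Omega}|u|\Big)^2\leqslant C\theta^{1/2}|U_\Omega| .
\end{gather*}
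\end{lemma}
\textbf{Proof:} The set $U_\Omega$ is not empty, by (\ref{form}). Put $\tilde u:=\ee^Fu$ and $\mathcal I:=\int_{\Omega\setminus U_\Omega}\tilde u^2$. Testing the eigenvalue equation against $\ee^{2F}u$ gives
\[
\kappa\mathcal I\leqslant\int\big(\tfrac12|\nabla\tilde u|^2+v\tilde u^2\big)=\int\big(E+\tfrac12|\nabla F|^2\big)\tilde u^2\leqslant E(1+\mathcal I)+\tfrac12\kappa\mathcal I,
\]
because $F$ and $\nabla F$ vanish almost everywhere on $U_\Omega$. Hence $\mathcal I\leqslant4E/\kappa$, and the first two bounds follow. Summing over the tiles of $U_\Omega$,
\[
\int\ee^{-2F}\leqslant C(r+\kappa^{-1/2})^d\,r^{-d}|U_\Omega|\leqslant C\theta^{-d/2}|U_\Omega| .
\]
The Schwarz inequality gives the last bound, since $2d-1-d/2\geqslant1/2$. \hfill$\square$

\medskip
We shall use two known facts: the Faber-Krahn inequality with its case of equality \cite{BZ}, and Lemma I.1 of \cite{Li}.

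\begin{proposition}\label{prop-known}
(a) If $u\in H^1(\RR^d)$ and $|\{u\neq0\}|\leqslant s^d|B_1|$, then $\frac12\|\nabla u\|_2^2\geqslant s^{-2}E_B\|u\|_2^2$. For $s=1$, equality holds only for multiples of translates of $\Phi$.

(b) If a bounded sequence in $H^1(\RR^d)$ does not tend to zero in $L^{2+4/d}$, then suitable translates of a subsequence have a non-zero weak limit.
\end{proposition}

\begin{definition}
A bounded open set $\Omega$ is a well if $|U_\Omega|\leqslant(1+3\varepsilon)W$ and $X(\Omega)\leqslant(1+3\varepsilon)E_R$.
\end{definition}

\begin{lemma}\label{lem-shape}
There is $c_0>0$ such that, for large $l$, the second eigenvalue of every well is at least $(1+2c_0)E_R$. Every well $\Omega$ has a center $x\in\RR^d$ such that its normalized ground state $u\geqslant0$ satisfies
\begin{equation}\label{shape}
\|u-\Phi_x\|_2=o(1),\qquad\|u-\Phi_x\|_1=o(R^{d/2}),\qquad|U_\Omega\triangle B(x,R)|=o(W).
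\end{equation}
\end{lemma}
\textbf{Proof:} Take any sequence of wells with $l\to\infty$, and real normalized eigenfunctions $u$ with eigenvalues at most $(1+o(1))E_R$. We claim that along a subsequence (\ref{shape}) holds for $u$ or $-u$. Rescaling $u$ and $U_\Omega$ by $R$ and using Lemma \ref{lem-agmon}, we obtain normalized $u_n\in H^1(\RR^d)$ and sets $A_n$ with
\[
\tfrac12\|\nabla u_n\|_2^2\leqslant E_B+o(1),\qquad|A_n|\leqslant|B_1|+o(1),\qquad\|u_n\|_{L^2(A_n^c)}\to0 .
\]
We first note that any bounded sequence $\varphi_n$ in $H^1$ with $\|\varphi_n\|_{L^2(A_n^c)}\to0$ satisfies
\begin{equation}\label{FK}
\tfrac12\|\nabla\varphi_n\|_2^2\geqslant E_B\|\varphi_n\|_2^2-o(1).
\end{equation}
Indeed, for $t>0$ the function $(|\varphi_n|-t)_+$ vanishes outside a set of measure $|B_1|+o(1)$, and is within $t|A_n|^{1/2}+o(1)$ of $|\varphi_n|$ in $L^2$. We apply Proposition \ref{prop-known}(a) to it and let $t\to0$.

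By H\"older's inequality on $A_n$, $u_n$ does not tend to zero in $L^{2+4/d}$. After translating $u_n$ and $A_n$ and passing to a subsequence, $u_n$ converges to some $u_\infty\neq0$, weakly in $H^1$ and strongly in $L^2_{\rm loc}$. It follows that $\|u_\infty\|_{L^2(A_n^c)}\to0$, and so $|\{u_\infty\neq0\}|\leqslant|B_1|$. By weak convergence, $\|u_n\|_2^2=\|u_\infty\|_2^2+\|u_n-u_\infty\|_2^2+o(1)$, and likewise for the gradients. Applying (\ref{FK}) to $u_n-u_\infty$, we find $\frac12\|\nabla u_\infty\|_2^2\leqslant E_B\|u_\infty\|_2^2$. After a further translation, $u_\infty$ is therefore a multiple of $\Phi$.

Since $\Phi>0$ in $B_1$, we get $|B_1\setminus A_n|\to0$, and hence $|A_n\triangle B_1|\to0$. The H\"older and Sobolev inequalities give $\|u_n\|_{L^2(A_n\setminus B_1)}\to0$. Thus $\|u_\infty\|_2=1$ and the convergence holds in $L^2(\RR^d)$. It also holds in $L^1$, by the Schwarz inequality on $A_n\cup B_1$ and the last bound of Lemma \ref{lem-agmon} outside that set. This proves the claim, and with it (\ref{shape}).

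If no $c_0$ existed, the claim would apply to two orthogonal eigenfunctions of the same wells. By the third relation in (\ref{shape}) their centers would be at distance $o(R)$. By the first, their scalar product would tend to $\pm1$, a contradiction. \hfill$\square$

\medskip
Next we separate the wells of $\Lambda_l$, assuming (i) of Lemma \ref{lem-prob}. Let $O:=\{x:\dist(x,U_{\Lambda_l})<\ell\}$, with components $O_j$. Each $O_j$ contains at most $2W/r^d$ tiles of $U_{\Lambda_l}$. Otherwise it would contain $\lfloor2W/r^d\rfloor+1=o(\ln l)$ of them linked by steps of length at most $2\ell$. These would form a set of diameter $o(L)$, in contradiction with (i). Hence $O_j$ has diameter at most $L$, and $\Omega_j:=O_j\cap\Lambda_l$ satisfies $|U_{\Omega_j}|\leqslant(1+3\varepsilon)W$. Let
\[
h':=h_{O\cap\Lambda_l}=\bigoplus_jh_{\Omega_j},
\]
with eigenvalues $E'_i\geqslant E_i$. Functions of $h'$ are extended by zero to $L^2(\Lambda_l)$.

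\begin{lemma}\label{lem-decouple}
Assume (i). If $E_2\leqslant2E_R$, then $E'_2\leqslant E_2+O(l^{-\infty})$. If a function $G$ on $[E_1,\infty)$ vanishes on $[2E_R,\infty)$ and has Lipschitz constant at most $V^3$, then $G(h)-G(h')$ is $O(l^{-\infty})$ in trace norm.
\end{lemma}
\textbf{Proof:} Choose a smooth $0\leqslant\chi\leqslant1$, with first and second derivatives bounded uniformly in $l$, equal to $1$ within distance $\ell/3$ of $U_{\Lambda_l}$ and to $0$ beyond distance $2\ell/3$. If $u$ is an eigenfunction of one of $h,h'$ with eigenvalue $E$, then $\chi u$ is in the domain of the other, which maps it to $E\chi u+\mathcal Cu$. Here $\mathcal Cu:=-\nabla\chi\cdot\nabla u-\frac12(\Delta\chi)u$.

Call $u$ low if it is normalized and $E\leqslant2E_R$. Each operator has at most $CV$ low eigenfunctions in an orthonormal basis. Since $\kappa^{1/2}\ell\geqslant c(\ln l)^2$, Lemma \ref{lem-agmon} shows that $(1-\chi)u$ and $\mathcal Cu$ are $O(l^{-\infty})$ in $L^2$ for low $u$. The min-max principle with $\chi\phi_1,\chi\phi_2$ gives the first assertion.

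Let $\phi'_n$ be the eigenfunctions of $h'$. Then
\[
(E_i-E'_n)(\phi_i,\chi\phi'_n)=(\phi_i,\mathcal C\phi'_n)=-(\mathcal C\phi_i,\phi'_n).
\]
The squared Hilbert-Schmidt norm of $G(h)\chi-\chi G(h')$ is therefore
\[
\sum_{i,n}|G(E_i)-G(E'_n)|^2|(\phi_i,\chi\phi'_n)|^2\leqslant V^6\Big(\sum_{\phi'_n\ \rm low}\|\mathcal C\phi'_n\|^2+\sum_{\phi_i\ \rm low}\|\mathcal C\phi_i\|^2\Big),
\]
which is $O(l^{-\infty})$. The same is true of $G(h)(1-\chi)$ and $(1-\chi)G(h')$. Since $G(h)-G(h')$ has rank at most $CV$, the lemma follows. \hfill$\square$

\subsection{The condensate}

Let $\zeta$ equal $1$ on $[0,(1+2\varepsilon)E_R]$ and $0$ on $[(1+3\varepsilon)E_R,\infty)$, and be linear in between. From now on $G:=\zeta g$, with $g$ as in Lemma \ref{lem-g}.

\begin{lemma}\label{lem-thermo}
Let $\rb>\rho_c$. Almost surely, $G$ has Lipschitz constant at most $V^3$ for large $l$, and
\[
\frac1V\Tr G(h)\to\rho_0,\qquad\sup_{\psi\ \rm flat}\,(\psi,(g-G)(h)\psi)=o(R^d).
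\]
\end{lemma}
\textbf{Proof:} We first show that $\gamma_m\to1$ for each $m$ and that $\langle n_1^2\rangle\leqslant CV^2$. The $E_i$ dominate the kinetic eigenvalues, so the convergence to $\nu$ extends to exponentially decaying test functions. As $E_1\to0$, for fixed $s<1$
\begin{equation}\label{D}
D_l(s):=\frac1V\sum_i\sum_{m\geqslant1}s^m\ee^{-\beta m(E_i-E_1)}\ \to\ \int\frac{\nu(\ud E)}{s^{-1}\ee^{\beta E}-1}\leqslant\rho_c .
\end{equation}
If $\lambda=0$, then $n_1$ is geometric, $\gamma_m=s^m$ with $s=\ee^{\beta(\mu-E_1)}$, and $D_l(s)=\rb>\rho_c$. Thus $s\to1$ and both claims hold.

Let $\lambda>0$, and let $Z_n$ be the $n$-particle partition function for the levels $E_i-E_1$. This sequence is a limit of convolutions of geometric sequences. It is log-concave, since convolution preserves that property \cite{H}. Now $\Prob(N=n)$ is proportional to $Z_n\exp(\beta(\mu-E_1)n-\beta\lambda n^2/2V)$. If $n_*$ is a most likely value of $N$, it follows that
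\[
\Prob(N=n_*\pm k)\leqslant\exp\big(-\beta\lambda k(k-1)/2V\big).
\]
So $N$ has variance at most $CV^{3/2}$, and in particular $\langle n_1^2\rangle\leqslant CV^2$. The ratio $s_n:=Z_{n-1}/Z_n\leqslant1$ is non-decreasing in $n$, and for $m\leqslant n$
\[
\Prob(n_1\geqslant m\,|\,N=n)=Z_{n-m}/Z_n=s_ns_{n-1}\cdots s_{n-m+1}\leqslant s_n^m .
\]
By Lemma \ref{lem-g} for the conditioned measure, $n\leqslant VD_l(s_n)$. Fix $\rho_c<\rho'<\rb$. By (\ref{D}), $s_n\to1$ uniformly in $n\geqslant\rho'V$. Since $\Prob(N\geqslant\rho'V+m)\to1$, we get $\gamma_m\to1$.

The Lipschitz bound follows from $|g'|\leqslant\beta\langle n_1^2\rangle$, $g\leqslant\rb V$ and $|\zeta'|\leqslant R^2/\varepsilon$. For the remaining assertions we use Lemma \ref{lem-prob}. The function $g-G$ vanishes below $(1+2\varepsilon)E_R$, so (\ref{g-bound}) and (ii) give
\begin{equation}\label{high}
0\leqslant(g-G)(E)\leqslant C\varepsilon^{-1}(E+R^{-2})^{-1}.
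\end{equation}
By (iv), $(\psi,(g-G)(h)\psi)\leqslant CR^{1/2}\ln R=o(R^d)$ for flat $\psi$.

It remains to show that $V^{-1}\Tr(g-G)(h)\to\rho_c$. Let $0<\delta<1$ not be an atom of $\nu$. The levels below $3E_R$ contribute $o(1)$, by (\ref{high}) and (iii). On $[3E_R,\delta]$ we have $g(E)\leqslant C/E$, so by (iii) these levels contribute at most $C\delta^3$. Since $\gamma_m\to1$ and $\gamma_m\leqslant1$, the contribution of the levels above $\delta$ tends to $\int_\delta^\infty(\ee^{\beta E}-1)^{-1}\nu(\ud E)$. We let $\delta\to0$. \hfill$\square$

\medskip\noindent
\textbf{Proof of Theorem \ref{thm-profile}:} By Lemma \ref{lem-shape}, the only eigenfunctions of $h'$ on which $G(h')$ does not vanish are ground states $u_j$ of those $\Omega_j$ which are wells. Let $x_j$ be their centers and $a_j:=G(X(\Omega_j))/V\geqslant0$. Lemmas \ref{lem-decouple} and \ref{lem-thermo} give $\sum_ja_j\to\rho_0$ and, uniformly in flat $\psi$,
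\[
\langle N(\psi)\rangle=(\psi,g(h)\psi)=V\sum_ja_j|(u_j,\psi)|^2+o(R^d).
\]
We extend $e_p$ and $\psi_k$ to $\RR^d$ by their defining formulas. By the $L^1$ estimate in (\ref{shape}), replacing $u_j$ by $\Phi_{x_j}$ costs only $o(R^d)$. Since $V|(\Phi_x,e_p)|^2=R^d\widehat\Phi(Rp)^2$ for every $x$, the first assertion follows. As $\Phi$ is radial and $\psi_k$ is a combination of plane waves with momenta of modulus $\pi|k|/l$, we also obtain, uniformly in $k$,
\begin{equation}\label{dirichlet}
R^{-d}\langle N(\psi_k)\rangle=\widehat\Phi(\pi Rk/l)^2\sum_ja_j\,V\psi_k(x_j)^2+o(1).
\end{equation}
With (\ref{rellich}) and $V\psi_k^2\leqslant2^d$ this gives the upper bound.

For the lower bound, an eigenfunction with $E_i\leqslant2E_R$ has at least half of its squared norm on the kinetic states of energy at most $4E_R$. The number of these states is at most $V/W$ times a constant depending on $d$. By (\ref{expansion}) they contain at least $\frac12\Tr G(h)\sim\frac12\rho_0V$ particles in total. \hfill$\square$

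\section{The spectral gap and single-state BEC}\label{sec-gap}

We now show that a single well carries the condensate, and that the upper constant in Theorem \ref{thm-profile} is attained.

\begin{theorem}\label{thm-typeI}
Let the potential be (P) or (A), in any dimension. For every $\tau>0$,
\begin{equation}\label{gap}
\lim_{l\to\infty}\PP\big(E_2-E_1\leqslant l^{-\tau}\big)=0 .
\end{equation}
If $\lambda\geqslant0$ and $\rb>\rho_c$, then in probability, for every $\tau>0$,
\[
\frac{\langle N(\phi_1)\rangle}{V}\to\rho_0,\qquad\max_{i\geqslant2}\frac{\langle N(\phi_i)\rangle}{l^{\tau}}\to0,\qquad\max_k\frac{\langle N(\psi_k)\rangle}{W}\to\frac{2^dd}{E_B}\,\rho_0 .
\]
\end{theorem}

We start with a rough statement on the number and position of the wells.

\begin{lemma}\label{lem-position}
Fix an integer $M\geqslant1$. With probability tending to one, at most $l^{2/3}$ of the $\Omega_j$ are wells, and none of their centers is within distance $3L$ of a hyperplane $\{x:x_i=l(a/q-1/2)\}$ with integers $0\leqslant a\leqslant q$, $1\leqslant q\leqslant M$.
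\end{lemma}
\textbf{Proof:} By (\ref{shape}), the site $z$ nearest to the center of a well has $Y(z)\geqslant(1-\frac1{2d})W$. Distinct wells give distinct sites, because the sets $U_{\Omega_j}$ are disjoint. By (\ref{Y-tail}), a given site has this property with probability at most $l^{-d+1/2+o(1)}$. There are $O(l^d)$ sites in $\Lambda_{2l}$, of which $O(l^{d-1}L)$ are within $4L$ of the hyperplanes. Markov's inequality gives both statements. \hfill$\square$

\subsection{The effect of one site}

Fix $\tau>0$ and put $\eta:=l^{-\tau}$. We use three small constants, chosen in this order: $\sigma$ depending on $\tau$, then an arbitrary small $\delta$, then $\alpha$ depending on $\sigma$ and $\delta$. In this subsection and the next, $c$ and $C$ do not depend on them.

Let $Q_y$ be the open cube of side $4L$ centered at $y$. The point $y$ will range over those points of the grid $\lceil\sigma R/d\rceil\ZZ^d$ for which $Q_y\subset\Lambda_l$. Define
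\[
X_y:=X(Q_y),\qquad M_y:=\min\big\{X(\Lambda_l\setminus\overline{Q_y}),\,(1+2\varepsilon)E_R\big\}.
\]
Let $\mathcal G_y$ be the event that the vacant tiles contained in $B(y,(1+2\sigma)R)$ have total volume at least $(1-\alpha)W$, and let
\[
\mathcal B_y:=\mathcal G_y\cap\{X_y\leqslant M_y+2\eta\}.
\]
With $\mathbf e$ the first coordinate vector and $n:=\lceil\sigma\ln l\rceil$, consider the row of sites
\[
D_y:=\big\{y+(\lceil(1+3\sigma)R\rceil+i)\,\mathbf e:\ 1\leqslant i\leqslant n\big\}.
\]
It lies outside the ball $B(y,(1+2\sigma)R)$ and deep inside $Q_y$. Therefore neither $\mathcal G_y$ nor $M_y$ depends on the $w_z$ with $z\in D_y$.

Fix $a>0$ with $\PP(q_0\geqslant2a)>0$, taking $a=1/2$ for (P). Call a site \emph{low} if $q_z\leqslant a$ and \emph{high} if $q_z\geqslant2a$. Both have positive probability. Replacing a low value of $w_z$ by any high value increases $v$ by at least $af(\cdot-x)$ for some $x\in I_z$.

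\begin{lemma}\label{lem-pivotal}
If $\sigma$, and then $\alpha$, are small enough, there are events $\mathcal N_y\supset\{Y(y)>(1+3\varepsilon)W\}$ with $\sum_y\PP(\mathcal N_y)\to0$ and the following property for large $l$. On $\mathcal B_y\setminus\mathcal N_y$, replacing a low value at any $z\in D_y$ by any high value increases $X_y$ by more than $4\eta$.
\end{lemma}
\textbf{Proof:} For a site $x$, let $K_x$ be the open cube of side $2b+4$ centered at $x$, and $v^*(x):=\sup_{K_x}v$. For each site $z_0\in B(y+R\mathbf e,7\sigma R)$ and each $z\in D_y$, fix a shortest nearest-neighbor path from $z_0$ to $z$. Since $R\leqslant C\ln l$, its length is at most $C\sigma\ln l$. Let $\mathcal N_y$ be the event that $Y(y)>(1+3\varepsilon)W$, or that the sum of $v^*$ along one of these paths exceeds $(\tau/8)\ln l$.

Such a sum is at most $C$ times a sum of $C\sigma\ln l$ distinct variables $q_x$, which have all exponential moments. The exponential Chebyshev inequality with parameter $24d/\tau$ bounds the probability for one path by $V^{-3}l^{C(\tau)\sigma}$. This is at most $V^{-2}$ if $\sigma$ is small. The number of paths is bounded by a power of $\ln l$, and there are at most $V$ points $y$. With (\ref{Y-tail}) we get $\sum_y\PP(\mathcal N_y)\to0$.

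On $\mathcal B_y\setminus\mathcal N_y$ the cube $Q_y$ is a well. Let $u\geqslant0$ be its ground state and $x_*$ its center. By (\ref{shape}) and the definition of $\mathcal G_y$,
\[
|B(x_*,R)\cap B(y,(1+2\sigma)R)|\geqslant(1-\alpha-o(1))W .
\]
For $\alpha$ small in terms of $\sigma$ this forces $|x_*-y|\leqslant3\sigma R$. The ball $B(y+(1-5\sigma)R\mathbf e,\sigma R)$ then lies in $B(x_*,(1-\sigma)R)$, where $\Phi_{x_*}\geqslant c(\sigma)R^{-d/2}$. By (\ref{shape}) again, some cell $I_{z_0}$ meeting the former ball has $\int_{I_{z_0}}u\geqslant c'(\sigma)R^{-d/2}$.

We propagate this bound along the paths starting at $z_0$. For a site $x$ on such a path, the Feynman-Kac formula gives $u\geqslant\exp(-h_{Q_y})u\geqslant\ee^{-v^*(x)}\exp(\frac12\Delta_{K_x})u$ on $K_x$, where $\Delta_{K_x}$ is the Dirichlet Laplacian. Its heat kernel is bounded below on compact subsets, so
\[
u\geqslant c\,\ee^{-v^*(x)}\int_{I_x}u\qquad\text{on }x+[-b-1,b+1]^d .
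\]
This cube contains the neighboring cells. Iterating, we find for every $z\in D_y$
\[
u\geqslant c'(\sigma)R^{-d/2}\,l^{-C\sigma-\tau/8}\geqslant l^{-\tau/4}\qquad\text{on }z+[-b,b]^d,
\]
provided $\sigma$ is small and $l$ is large. Now apply Lemma \ref{lem-temple} to $h_{Q_y}$, whose gap is at least $c_0E_R$. The replacement increases $X_y$ by at least $cR^{-2}l^{-\tau/2}>4\eta$. \hfill$\square$

\subsection{Proof of the gap estimate}

Define
\[
\mathcal A_y:=(\mathcal B_y\setminus\mathcal N_y)\cap\{X_y\geqslant M_y-2\eta\}.
\]
We first show that a small gap forces one of these events, and then that their total probability is small.

With probability tending to one, (i) and (ii) of Lemma \ref{lem-prob} hold, no $\mathcal N_y$ occurs, and by Lemma \ref{lem-position} no well has its center within $3L$ of $\partial\Lambda_l$. Assume all this, and that $E_2-E_1\leqslant\eta$. By Lemma \ref{lem-decouple}, $E'_2\leqslant E_1+2\eta\leqslant(1+2\varepsilon)E_R$. By Lemma \ref{lem-shape}, $E'_1$ and $E'_2$ are then the ground state energies of two distinct wells $\Omega_j$ and $\Omega_{j'}$.

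Let $y$ be a grid point within $\sigma R$ of $x_j$. Then $\Omega_j\subset Q_y\subset\Lambda_l$, and $\mathcal G_y$ occurs by (\ref{shape}). The well $\Omega_{j'}$ does not meet $\overline{Q_y}$, since otherwise $Y(y)\geqslant(2-o(1))W$. By domain monotonicity both $X_y$ and $M_y$ lie in $[E_1,E_1+2\eta]$, so $\mathcal A_y$ occurs. We have shown that
\begin{equation}\label{reduce}
\PP(E_2-E_1\leqslant\eta)\leqslant\sum_y\PP(\mathcal A_y)+o(1).
\end{equation}

For $z\in D_y$ introduce the independent, bounded, centered variables
\[
J_z:=\frac{\one\{z\ \text{low}\}}{\PP(z\ \text{low})}-\frac{\one\{z\ \text{high}\}}{\PP(z\ \text{high})} .
\]
Draw a configuration conditioned on $z$ being low, and then resample $w_z$ conditioned on $z$ being high. This leaves $\mathcal G_y$ and $M_y$ unchanged and does not decrease $X_y$. So the second configuration is in $\mathcal B_y$ only if the first is. By Lemma \ref{lem-pivotal}, it is not in $\mathcal B_y$ if the first is in $\mathcal A_y$. Hence
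\[
\EE(\one_{\mathcal B_y}J_z)=\PP(\mathcal B_y\,|\,z\ \text{low})-\PP(\mathcal B_y\,|\,z\ \text{high})\geqslant\PP(\mathcal A_y\cap\{z\ \text{low}\}).
\]
Summing over $D_y$, with $J:=\sum_zJ_z$ and $n_{\rm low}$ the number of low sites in $D_y$, we get
\begin{equation}\label{influence}
\EE(\one_{\mathcal A_y}n_{\rm low})\leqslant\EE(\one_{\mathcal B_y}J).
\end{equation}
Let $\mathcal T_y$ be the event that $n_{\rm low}<\frac12\EE n_{\rm low}$ or $J>\delta n$. It is independent of $\mathcal G_y$, and $\PP(\mathcal T_y)\leqslant2l^{-c\sigma\delta^2}$ by Hoeffding's inequality. Since $\mathcal A_y\subset\mathcal B_y\subset\mathcal G_y$ and $J\leqslant Cn$, (\ref{influence}) yields
\begin{equation}\label{anti}
\PP(\mathcal A_y)\leqslant C\delta\,\PP(\mathcal B_y)+C\,\PP(\mathcal G_y)\PP(\mathcal T_y).
\end{equation}
By (\ref{Y-tail}), $\sum_y\PP(\mathcal G_y)\leqslant V^{\alpha+\varepsilon}$. We choose $\alpha$ so small that the last term of (\ref{anti}), summed over $y$, tends to zero.

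It remains to compare $\sum_y\PP(\mathcal B_y)$ with $\sum_y\PP(\mathcal A_y)$. On $\mathcal B_y\setminus(\mathcal A_y\cup\mathcal N_y)$ we have $X_y<M_y$. Suppose this event occurs at both $y$ and $y'$. If $Q_y$ and $Q_{y'}$ were disjoint, we would have the contradiction
\[
X_y<M_y\leqslant X_{y'}<M_{y'}\leqslant X_y .
\]
So the cubes meet, and the tiles counted in $\mathcal G_y$ and $\mathcal G_{y'}$ all contribute to $Y(y)$. As $Y(y)\leqslant(1+3\varepsilon)W<2(1-\alpha)W$, the two balls intersect and $|y-y'|\leqslant4R$. The event therefore occurs for at most $C\sigma^{-d}$ grid points, which gives
\[
\sum_y\PP(\mathcal B_y)\leqslant\sum_y\PP(\mathcal A_y)+C\sigma^{-d}+o(1).
\]
Inserting this in the sum of (\ref{anti}), we obtain $\limsup_l\sum_y\PP(\mathcal A_y)\leqslant C\delta\sigma^{-d}$ for small $\delta$. Since $\sigma$ does not depend on $\delta$, (\ref{reduce}) proves (\ref{gap}). \hfill$\square$

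\subsection{The occupation numbers}

We now complete the proof of Theorem \ref{thm-typeI}. All statements below hold with probability tending to one.

The assertion on $\phi_i$, $i\geqslant2$, follows from (\ref{g-bound}) and (\ref{gap}) with $\tau/2$ in place of $\tau$. Let $\Omega_{j_0}$ be the well of lowest energy. Every other well has energy at least $E'_2\geqslant E_2\geqslant E_1+l^{-1/4}$. By (\ref{g-bound}) and Lemma \ref{lem-position},
\[
\sum_{j\neq j_0}a_j\leqslant\beta^{-1}l^{2/3+1/4-d}\to0 ,
\]
so $a_{j_0}\to\rho_0$. Since $Va_{j_0}\leqslant g(E_1)=G(E_1)\leqslant\Tr G(h)$, Lemma \ref{lem-thermo} gives $\langle N(\phi_1)\rangle/V\to\rho_0$.

Finally, (\ref{dirichlet}) becomes
\begin{equation}\label{one-well}
R^{-d}\langle N(\psi_k)\rangle=\rho_0\,\widehat\Phi(\pi Rk/l)^2\,V\psi_k(x_{j_0})^2+o(1).
\end{equation}
We look for a kinetic state of small momentum which is nearly maximal at $x_{j_0}$. Fix a large $M$ in Lemma \ref{lem-position} and a coordinate $i$, and put $t:=(x_{j_0})_i/l+\frac12\in(0,1)$. By Dirichlet's approximation theorem there are coprime integers $a,q$ with $1\leqslant q\leqslant\lceil l/L\rceil$ and $|qt-a|\leqslant L/l$. Lemma \ref{lem-position} forces $q>M$. Choose $1\leqslant k_i\leqslant q$ with $k_ia\equiv\lfloor q/2\rfloor$ modulo $q$. Then $k_it$ is within $1/M+L/l$ of $\frac12+\ZZ$, and $Rk_i/l=O(R/L)\to0$.

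Doing this in each coordinate, we obtain $k$ with $\widehat\Phi(\pi Rk/l)\to\widehat\Phi(0)$ and $V\psi_k(x_{j_0})^2\geqslant2^d-C/M$. As $M$ is arbitrary, (\ref{one-well}), (\ref{rellich}) and the upper bound of Theorem \ref{thm-profile} give the last limit. \hfill$\square$

\end{document}
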